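\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[unicode]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bR}{\boldsymbol R}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\bM}{\boldsymbol M}
\newcommand{\bO}{\boldsymbol O}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{\bf Relative equilibria of two bodies on spaces of constant curvature: a short proof of their classification and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borisov, Garc\'ia-Naranjo, Mamaev and Montaldi classified the relative equilibria of two attracting bodies on the sphere and on the hyperbolic plane, and determined their stability for the gravitational potential. We give a short proof of these results that covers both geometries at once. Each velocity is resolved along and across the geodesic joining the bodies. Differentiating the equations of motion once then removes the force and exhibits the normal modes, from which the eigenvalues, the signature of the energy and the stability thresholds are read off.

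We also prove that almost all linearly stable relative equilibria on the sphere are nonlinearly stable at fixed momentum. Those authors gave numerical evidence for this in the acute case. The proof does not require the Birkhoff normal form of the system to be computed.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Two point masses $\mu_1,\mu_2$ move on the unit sphere $S^2$ or on the Lobachevsky plane $L^2$. They interact through a smooth potential $U(q)$, where $q$ is their distance, and the force is attractive: $U'(q)>0$. Collisions and antipodal positions are excluded. The system is invariant under the group $G$ of orientation preserving isometries.

\begin{definition}
A motion is a \emph{relative equilibrium} (RE) if it is obtained by letting a one-parameter subgroup of $G$ act on its initial state.
\end{definition}

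Equivalently, an RE is an equilibrium of the system reduced by $G$. We count RE modulo $G$, time reversal and, for equal masses, exchange of the bodies.

The RE on $S^2$ were studied in \cite{BMK} and those on $L^2$ in \cite{DPR,GMPR}. Stability on $L^2$ was settled in \cite{GMPR} by the reduced energy-momentum method. The complete picture is due to Borisov, Garc\'ia-Naranjo, Mamaev and Montaldi \cite{BGMM}. Their stability proof computes three Hessians in Andoyer-type coordinates and factorises the determinants by long trigonometric eliminations. Later, Garc\'ia-Naranjo and Montaldi \cite{GNM} treated the curvature as a parameter, and Arathoon extended the results to the 3-sphere \cite{A1} and to hyperbolic 3-space \cite{A2}. The stability analysis of \cite{A1} takes place on a reduced space described by invariant theory, and that of \cite{A2} builds on \cite{BGMM}. A short classification on $S^2$, by the eigenvalues of the inertia tensor, is given in \cite{A3}.

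Our aim is a proof of the classification and stability theorems of \cite{BGMM} in which every calculation takes a few lines and is displayed. We prove their Theorems 3.1, 3.2, 4.1, 4.3 and 4.6 and their Propositions 3.3 and 4.4. The main saving is in the stability analysis. We use no result of the papers just mentioned. We do not need the explicit Poisson brackets of \cite{BGMM}, and we do not discuss the topology of the energy-momentum fibres.

\subsubsection*{Reduction}

Our reduced variables are the distance $q$ and the components of the two velocities along and across the geodesic joining the bodies. The reduced equations are Newton's law in a moving frame. For the gravitational potential they imply an exact identity, Lemma~\ref{lem:identity}, which is the key to the paper.

\subsection*{Classification and stability of relative equilibria}

Each RE has a centre on the segment between the bodies, at distances $\theta_1,\theta_2$ from them, and a speed $\omega$. On $L^2$ this centre is the centre of mass of \cite{GMPR}. The identity splits the linearised system into two oscillators $\ddot\xi=-\Lambda\xi$.

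\subsubsection*{The case of negative curvature}

Rotations have $\Lambda=\omega^2(1\pm2\sinh\theta_1\sinh\theta_2)$, and translations have $\Lambda=\omega^2(-1\pm2\cosh\theta_1\cosh\theta_2)$. Both oscillators have positive kinetic energy. So translations are always unstable, and rotations are stable until $2\sinh\theta_1\sinh\theta_2$ reaches $1$.

\subsubsection*{The case of positive curvature}

Here $\Lambda=\omega^2(1\pm2\sin\theta_1\sin\theta_2)$. These values can be extracted from the characteristic polynomial in \cite{BGMM}; our contribution is the derivation. The two kinetic energies now have opposite signs, so for nonlinear stability we turn to KAM theory. One must show that the Arnold determinant is generically nonzero.

In \cite{BGMM} this is checked numerically for acute RE, and the recent paper \cite{ABG} still describes the evidence as numerical. Andrade, Vidal and Sierpe \cite{AVS} use normal forms to address nonlinear stability questions left open in \cite{BGMM}. We have not compared our Theorem~\ref{thm:KAM} with their results in detail, and claim no priority for its statement. Our argument is that the determinant is analytic in the parameters and tends to infinity at the saddle-node bifurcation of the obtuse RE. Propagating non-degeneracy from a limiting regime by analyticity is a familiar device in KAM theory. For a related study of the twist near a saddle-centre bifurcation of periodic orbits, see \cite{DI}.

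\subsection*{Stability and reduced stability}

As in \cite{BGMM}, stability always refers to the reduced system. We use the following standard facts about reduction \cite{Marsden}. Away from zero momentum, the level sets of the squared norm $C$ of the momentum are symplectic manifolds, called \emph{leaves}. The reduced flow on a leaf is Hamiltonian with the energy $H$ as Hamiltonian, so its equilibria are critical points of $H$ on the leaf.

Linearisations and Hessians are taken on the leaf, and the \emph{signature} of an RE is that of the Hessian of $H$. An RE is \emph{linearly unstable} if some eigenvalue has positive real part, which implies Lyapunov instability. An RE on $S^2$ is \emph{elliptic} if its four eigenvalues are nonzero and purely imaginary. On $L^2$ the words elliptic, hyperbolic and parabolic refer instead to the type of the one-parameter subgroup.

\subsection*{Outline of the paper}

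Section~\ref{S:red} derives the reduced equations, and Section~\ref{S:modes} finds their equilibria and normal modes in both geometries. The theorems for $L^2$ and $S^2$ follow in Sections~\ref{S:L2} and~\ref{S:S2}. The theorems of Darboux and Arnold are needed only in Section~\ref{SS:KAM}, where they are stated.

\section{Reduction for the sphere and the Lobachevsky plane}\label{S:red}

Let $\kappa=\pm1$ be the curvature, and give $\R^3$ the scalar product $\langle X,Y\rangle=X_1Y_1+X_2Y_2+\kappa X_3Y_3$. The surface is $\langle \bR,\bR\rangle=\kappa$, with only the upper sheet kept when $\kappa=-1$. As in \cite{GNM}, $\sin_\kappa$, $\cos_\kappa$, etc.\ denote the circular functions for $\kappa=1$ and the hyperbolic ones for $\kappa=-1$. We abbreviate
\[
s=\sin_\kappa q,\quad c=\cos_\kappa q,\qquad\text{so that}\qquad c^2+\kappa s^2=1,\quad s'=c,\quad c'=-\kappa s .
\]

Let $\bR_1,\bR_2$ be the positions of the bodies. Orient the shortest geodesic segment between them from $\bR_1$ to $\bR_2$, and let $\be_j$ be its unit tangent at $\bR_j$. Let $\bn$ be the unit vector orthogonal to $\bR_1$ and $\bR_2$ with $\det(\be_1,\bn,\bR_1)=1$. Then $(\be_j,\bn)$ is an orthonormal basis of the tangent plane at $\bR_j$, and we write
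\begin{equation}\label{eq:vel}
\dot\bR_j=u_j\be_j+w_j\bn .
\end{equation}
Define $a_1,a_2$ as functions of $(q,w_1,w_2)$ by
\begin{equation}\label{eq:a}
w_2=cw_1+sa_1,\qquad a_2=ca_1-\kappa sw_1 .
\end{equation}

\begin{theorem}\label{thm:red}
The functions $(q,u_1,u_2,w_1,w_2)$ are global coordinates on the quotient of the phase space by $G$. The reduced equations are
\begin{equation}\label{eq:red}
\dot q=u_2-u_1,\qquad \dot w_j=-a_ju_j,\qquad
\dot u_1=a_1w_1+\frac{U'(q)}{\mu_1},\qquad \dot u_2=a_2w_2-\frac{U'(q)}{\mu_2}.
\end{equation}
The energy and the squared norm of the momentum are
\begin{equation}\label{eq:HC}
\begin{aligned}
H&=\tfrac12\mu_1(u_1^2+w_1^2)+\tfrac12\mu_2(u_2^2+w_2^2)+U(q),\\
C&=\kappa\big[(\mu_1u_1+\mu_2u_2)^2+\mu_1^2w_1^2+\mu_2^2w_2^2+2c\,\mu_1\mu_2w_1w_2\big].
\end{aligned}
\end{equation}
\end{theorem}

\subsection{The moving frame}

The matrix with columns $(\be_1,\bn,\bR_1)$ belongs to $G$, and
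\begin{equation}\label{eq:frame}
\bR_2=c\bR_1+s\be_1,\qquad \be_2=c\be_1-\kappa s\bR_1 .
\end{equation}
So a configuration amounts to an element of $G$ and a distance $q$. This proves the first assertion of the theorem.

Differentiate \eqref{eq:frame} and take components along $\bn$. Comparison with \eqref{eq:a} gives $a_j=\langle\dot\be_j,\bn\rangle=-\langle\be_j,\dot\bn\rangle$. Differentiating \eqref{eq:vel} now gives
\[
\langle\ddot\bR_j,\be_j\rangle=\dot u_j-a_jw_j,\qquad \langle\ddot\bR_j,\bn\rangle=\dot w_j+a_ju_j .
\]
The gradients of $q$ with respect to $\bR_1$ and $\bR_2$ are $-\be_1$ and $\be_2$. Hence $\dot q=u_2-u_1$, and the forces are $U'\be_1$ and $-U'\be_2$. Newton's law gives the rest of \eqref{eq:red}.

\subsection{Conserved quantities}

The formula for $H$ is immediate. Since $\bR_2\wedge\be_2=\bR_1\wedge\be_1$, the momentum bivector is
\begin{equation}\label{eq:M}
\bM=\sum_j\mu_j\bR_j\wedge\dot\bR_j=(\mu_1u_1+\mu_2u_2)\,\bR_1\wedge\be_1+(\mu_1w_1\bR_1+\mu_2w_2\bR_2)\wedge\bn .
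\end{equation}
The two terms are orthogonal, and $\langle\bR_1,\bR_2\rangle=\kappa c$. This gives the formula for $C=\langle\bM,\bM\rangle$ and completes the proof of Theorem~\ref{thm:red}.\qed

\section{Relative equilibria and their normal modes}\label{S:modes}

\subsection{Equilibria and reconstruction}

\begin{lemma}\label{lem:RE}
Let $\theta_1,\theta_2>0$, with both less than $\pi/2$ on the sphere, and let $q$ and $\omega$ satisfy
\begin{equation}\label{eq:RE}
\mu_1\sin_\kappa2\theta_1=\mu_2\sin_\kappa2\theta_2=:2\zeta,\qquad q=\theta_1+\theta_2,\qquad \omega^2=U'(q)/\zeta .
\end{equation}
Place the bodies at distance $q$, and let $\bO$ be the point between them at distance $\theta_j$ from $\mu_j$. The following motions are RE, and there are no others.
\begin{enumerate}
\item Rotation about $\bO$ with angular velocity $\omega$. Here $w_1=-\omega\sin_\kappa\theta_1$, $w_2=\omega\sin_\kappa\theta_2$ and $a_1=\omega\cos_\kappa\theta_1$.
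\item On $L^2$, translation with speed $\omega$ along the geodesic through $\bO$ perpendicular to the segment. Here $w_j=\omega\cosh\theta_j$ and $a_1=-\omega\sinh\theta_1$.
\end{enumerate}
In both cases $u_1=u_2=0$, and the two signs of $\omega$ are related by time reversal.
\end{lemma}

\begin{proof}
The conditions $\dot u_j=0$ force $a_jw_j\neq0$, and then $\dot w_j=0$ forces $u_j=0$. Let $w(\ell)$ solve the Jacobi equation $w''+\kappa w=0$ with $w(0)=w_1$ and $w'(0)=a_1$. By \eqref{eq:a}, $w(q)=w_2$ and $w'(q)=a_2$. The remaining conditions for equilibrium are therefore
\begin{equation}\label{eq:balance}
-\mu_1(ww')(0)=\mu_2(ww')(q)=U'(q)>0 .
\end{equation}
On $L^2$ the solutions $\omega e^{\pm\ell}$ are excluded, because $ww'$ does not change sign. Every other solution is $\omega\sin_\kappa(\ell-\theta_1)$ or, on $L^2$, $\omega\cosh(\ell-\theta_1)$. This representation is unique if on the sphere we take $0\le\theta_1<\pi$. In both cases
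\[
ww'=\tfrac12\omega^2\sin_\kappa2(\ell-\theta_1).
\]
With $\theta_2=q-\theta_1$, condition \eqref{eq:balance} becomes \eqref{eq:RE} with $\zeta>0$. On $L^2$ the inequality means $\theta_j>0$. On $S^2$ it means $0<\theta_1<\pi/2$ and then, as $-\pi/2<\theta_2<\pi$, also $0<\theta_2<\pi/2$.

Along the segment, the motions (i) and (ii) have velocity field $w(\ell)\bn$ for these two choices of $w$. Since $G$ acts freely on configurations, the two initial velocities determine the one-parameter subgroup of an RE. This identifies the motion.
\end{proof}

\subsection{Linear analysis}

For the rest of this section, and in all statements on stability, $U$ is the gravitational potential
\[
U(q)=-k\cot_\kappa q,\qquad U'(q)=k/s^2,\qquad k>0 .
\]
For a rotation we put
\[
\sigma=2\sin_\kappa\theta_1\sin_\kappa\theta_2 .
\]

\begin{proposition}\label{prop:modes}
Near any RE the leaf has coordinates $(\xi_\pm,\eta_\pm)$ in which the linearised system and the quadratic part of $H$ are
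\begin{equation}\label{eq:modes}
\dot\xi_\pm=\eta_\pm,\qquad\dot\eta_\pm=-\Lambda_\pm\xi_\pm,\qquad
H_2=\tfrac12\sum_\pm m_\pm\big(\eta_\pm^2+\Lambda_\pm\xi_\pm^2\big).
\end{equation}
Here $m_+=2U'\tan_\kappa(q/2)$, $m_-=-2\kappa U'\cot_\kappa(q/2)$, and
\[
\Lambda_\pm=\begin{cases}\omega^2(1\pm\kappa\sigma)&\text{for a rotation,}\\
\omega^2(-1\pm2\cosh\theta_1\cosh\theta_2)&\text{for a translation.}\end{cases}
\]
\end{proposition}

The proof rests on the following identity. By \eqref{eq:a}, the quantity $A=a_j^2+\kappa w_j^2$ is the same for $j=1,2$.

\begin{lemma}\label{lem:identity}
Every solution of \eqref{eq:red} satisfies
\begin{equation}\label{eq:identity}
\frac1{s^2}\frac{d}{dt}\big(s^2\dot u_1\big)=-Au_1+2\kappa w_1^2u_2,\qquad
\frac1{s^2}\frac{d}{dt}\big(s^2\dot u_2\big)=-Au_2+2\kappa w_2^2u_1 .
\end{equation}
\end{lemma}

\begin{proof}
In the equation $s^2\dot u_1=(sw_1)(sa_1)+k/\mu_1$ the force has become a constant. By \eqref{eq:a} and \eqref{eq:red}, the factors $sw_1$ and $sa_1=w_2-cw_1$ satisfy
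\begin{align*}
\tfrac{d}{dt}(sw_1)&=cw_1\dot q-sa_1u_1,\\
\tfrac{d}{dt}(sa_1)&=-a_2u_2+ca_1u_1+\kappa sw_1\dot q=-ca_1\dot q+\kappa sw_1(2u_2-u_1).
\end{align*}
In the product rule the terms in $\dot q$ cancel, leaving $s^2[-a_1^2u_1+\kappa w_1^2(2u_2-u_1)]$. This is the first identity. Relabelling the bodies exchanges $(u_1,w_1,a_1)$ with $(-u_2,-w_2,a_2)$ and gives the second.
\end{proof}

\subsubsection*{Proof of Proposition~\ref{prop:modes}}

\emph{The modes.} At the RE, $\partial C/\partial q=-2s\mu_1\mu_2w_1w_2\ne0$. So $(w_1,w_2,u_1,u_2)$ are local coordinates on the leaf. With bars denoting values at the RE, put
\[
w_j=\bar w_j(1-\bar a_j\xi_j),\qquad u_j=\bar w_j\eta_j .
\]
From now on all coefficients are evaluated at the RE, and we drop the bars.

Since $C$ is even in $u=(u_1,u_2)$, so is $q$ as a function on the leaf. The linearisation of \eqref{eq:red} therefore has the form $\dot\xi=\eta$, $\dot\eta=-B\xi$. It implies $\ddot\eta=-B\eta$, so the matrix $B$ can be read off from the linearisation of \eqref{eq:identity}. As $u=0$ at the RE, that linearisation is obtained by freezing the coefficients. Thus
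\[
B=\begin{pmatrix}A&-2\kappa w_1w_2\\-2\kappa w_1w_2&A\end{pmatrix}.
\]
Put $\xi_1=\xi_++\xi_-$ and $\xi_2=\xi_+-\xi_-$, and likewise for $\eta$. This gives the equations in \eqref{eq:modes} with $\Lambda_\pm=A\mp2\kappa w_1w_2$. By Lemma~\ref{lem:RE}, $A=\omega^2$ for a rotation and $A=-\omega^2$ for a translation, and $\Lambda_\pm$ have the stated values.

\emph{The energy.} At the RE we have $dH=\lambda\,dC$ for some $\lambda$. The $q$ and $w_j$ components of this relation give
\begin{equation}\label{eq:lambda}
2\lambda\mu_1\mu_2w_1w_2=-\frac{U'}{s},\qquad
(\mu_j-2\lambda\kappa\mu_j^2)\,w_j^2=2\lambda\kappa c\,\mu_1\mu_2w_1w_2=-\frac{\kappa cU'}{s}.
\end{equation}
The form $H_2$ is the quadratic part of $H-\lambda C$ on the tangent space of the leaf. By \eqref{eq:HC} it splits as $K(\eta)+V(\xi)$, and \eqref{eq:lambda} gives
\begin{align*}
K&=\tfrac12(\mu_1u_1^2+\mu_2u_2^2)-\lambda\kappa(\mu_1u_1+\mu_2u_2)^2
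=\frac{\kappa U'}{2s}\big[2\eta_1\eta_2-c(\eta_1^2+\eta_2^2)\big]\\
&=\frac{\kappa U'}{s}\big[(1-c)\eta_+^2-(1+c)\eta_-^2\big]=\tfrac12\big(m_+\eta_+^2+m_-\eta_-^2\big).
\end{align*}
Finally, the linearised flow conserves $H_2$. This forces $\partial V/\partial\xi_\pm=m_\pm\Lambda_\pm\xi_\pm$, which determines $V$.\qed

\subsection{The momentum along a branch}

The next lemma locates the extrema of $C$. Equivalent formulas appear in \cite{BGMM}. Write $s_j=\sin_\kappa\theta_j$ and $c_j=\cos_\kappa\theta_j$.

\begin{lemma}\label{lem:C}
A rotation has $C=k\zeta/(c_1c_2)^2$. Along a branch of rotations with fixed masses and $\sin_\kappa2q\ne0$,
\begin{equation}\label{eq:dC}
\frac{d\log C}{dq}=\frac{2(1-\sigma^2)}{\sin_\kappa2q}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\be$ be the unit tangent of the segment at $\bO$, so that $\bR_1=c_1\bO-s_1\be$ and $\bR_2=c_2\bO+s_2\be$. We have $\mu_1w_1=-\omega\zeta/c_1$ and $\mu_2w_2=\omega\zeta/c_2$. So \eqref{eq:M} gives $\bM=\omega\zeta s\,(c_1c_2)^{-1}\,\be\wedge\bn$, and the first claim follows from $\omega^2\zeta s^2=k$.

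Put $\gamma_j=\cos_\kappa2\theta_j=1-2\kappa s_j^2$. Implicit differentiation of \eqref{eq:RE} gives $\theta_1'\cot_\kappa2\theta_1=\theta_2'\cot_\kappa2\theta_2$ and $\theta_1'+\theta_2'=1$. Hence $\theta_1'=\gamma_2\sin_\kappa2\theta_1/\sin_\kappa2q$, and symmetrically for $\theta_2'$. Adding the logarithmic derivatives of $\zeta$, $c_1^{-2}$ and $c_2^{-2}$, we get
\[
\tfrac12\sin_\kappa2q\,(\log C)'=\gamma_1\gamma_2+(1-\gamma_1)\gamma_2+(1-\gamma_2)\gamma_1=1-(1-\gamma_1)(1-\gamma_2)=1-\sigma^2.\qedhere
\]
\end{proof}

\section{Relative equilibria on the Lobachevsky plane}\label{S:L2}

From now on $\mu=\mu_1/\mu_2$.

\subsection{Classification of relative equilibria}

\begin{theorem}\label{thm:L2class}
For any attractive potential on $L^2$, each distance $q>0$ is realised by exactly two RE. One is elliptic, with $C>0$, and the other is hyperbolic, with $C<0$. No RE is parabolic.
\end{theorem}

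\begin{proof}
As $\zeta$ increases from $0$ to $\infty$, so do both $\theta_j=\frac12\operatorname{arcsinh}(2\zeta/\mu_j)$, and hence so does $q$. Lemma~\ref{lem:RE} therefore gives one rotation and one translation for each $q$. For the rotation, $\mu_1w_1\bR_1+\mu_2w_2\bR_2$ is nonzero and orthogonal to $\bO$, so $C>0$ by \eqref{eq:M}. For the translation, $w_1w_2>0$, so $C<0$ by \eqref{eq:HC}.
\end{proof}

\subsection{Stability of the relative equilibria}

\begin{theorem}\label{thm:L2stab}
For the gravitational potential on $L^2$ the following hold.
\begin{enumerate}
\item Every hyperbolic RE is linearly unstable, with signature $(+++-)$.
\item There is a unique distance $q^*$ at which $\sigma=1$. For $q<q^*$ the elliptic RE has signature $(++++)$ and is Lyapunov stable in the full reduced space. For $q>q^*$ it has signature $(+++-)$ and is linearly unstable. Along the elliptic branch, $C$ attains its maximum at $q^*$.
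\end{enumerate}
Explicitly, $q^*=\alpha^*+\frac12\operatorname{arcsinh}(\mu\sinh2\alpha^*)$, where $\alpha^*$ is the only positive root of
\begin{equation}\label{eq:alphaL}
2\sinh^2\alpha+1=2\sinh^2\alpha\sqrt{1+\mu^2\sinh^22\alpha}.
\end{equation}
\end{theorem}

\begin{proof}
In Proposition~\ref{prop:modes} both $m_\pm$ are positive, and the eigenvalues are the square roots of $-\Lambda_+$ and $-\Lambda_-$. A translation has $\Lambda_-<0<\Lambda_+$, which proves (i).

A rotation has $\Lambda_->0$ and $\Lambda_+=\omega^2(1-\sigma)$. Along the branch, $\sigma$ increases from $0$ to $\infty$ together with $\theta_1$, $\theta_2$ and $q$. This gives $q^*$, the signatures and the instability, and \eqref{eq:dC} gives the maximum. For $q<q^*$ the RE is a strict local minimum of $H$ on its leaf. It is then an isolated zero of the first integral $(H-\bar H)^2+(C-\bar C)^2$, where $\bar H,\bar C$ are the values at the RE. Hence it is Lyapunov stable.

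With $\alpha=\theta_1$ we have $\sinh2\theta_2=\mu\sinh2\alpha$ and $\sigma^2=2\sinh^2\alpha\,(\cosh2\theta_2-1)$. So $\sigma=1$ is equation \eqref{eq:alphaL}.
\end{proof}

\section{Relative equilibria on the sphere}\label{S:S2}

\subsection{Classification of relative equilibria}

An RE is called \emph{acute}, \emph{right-angled} or \emph{obtuse} according to the angle $q$, and \emph{isosceles} if $\theta_1=\theta_2$.

\begin{theorem}\label{thm:S2class}
For any attractive potential on $S^2$, every RE is a rotation about an axis passing between the bodies. The angles $\theta_j$ from the axis to the bodies lie in $(0,\pi/2)$, and together with the angular velocity $\omega$ they satisfy \eqref{eq:RE}.
\begin{description}
\item[$\mu_1\ne\mu_2$:] There is exactly one RE for each $q\in(0,\pi)$ other than $\pi/2$, and none for $q=\pi/2$. The body nearer the axis is the heavier one in an acute RE and the lighter one in an obtuse RE.
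\item[$\mu_1=\mu_2$:] There is exactly one RE for each $q\ne\pi/2$, and it is isosceles. For $q=\pi/2$ there is one RE for each $\theta_1\in(0,\pi/2)$, and exchange of the bodies identifies $\theta_1$ with $\pi/2-\theta_1$. The two families meet at $\theta_1=\theta_2=\pi/4$.
\end{description}
\end{theorem}

\begin{proof}
Put $d=\theta_1-\theta_2$ and $\delta=(\mu_2-\mu_1)/(\mu_1+\mu_2)$. Since $2\theta_1=q+d$ and $2\theta_2=q-d$, the conditions of Lemma~\ref{lem:RE} on the angles read
\begin{equation}\label{eq:d}
\cos q\,\sin d=\delta\sin q\,\cos d,\qquad |d|<\min(q,\pi-q).
\end{equation}
For $q\neq\pi/2$ the equation has the single solution $d=\arctan(\delta\tan q)$ in $(-\pi/2,\pi/2)$. It satisfies the inequality because $|\delta|<1$, and its sign tells which body is nearer the axis. For $q=\pi/2$, there is no solution if $\delta\ne0$, and every $d\in(-\pi/2,\pi/2)$ is a solution if $\delta=0$.
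\end{proof}

\subsection{Stability of the relative equilibria}

\begin{theorem}\label{thm:S2stab}
For the gravitational potential on $S^2$, an RE with $\sigma<1$ is elliptic and has signature $(++--)$. An RE with $\sigma>1$ is linearly unstable and has signature $(+++-)$. These cases occur as follows.
\begin{description}
\item[$\mu_1\ne\mu_2$:] Acute RE are elliptic. There is an angle $q^*\in(\pi/2,\pi)$ such that obtuse RE are elliptic for $q<q^*$ and unstable for $q>q^*$. Along the obtuse branch, $C$ attains its minimum at $q^*$. If the bodies are labelled so that $\mu<1$, then $q^*=\alpha^*+\frac\pi2-\frac12\arcsin(\mu\sin2\alpha^*)$, where $\alpha^*$ is the only root in $(0,\pi/2)$ of
\begin{equation}\label{eq:alphaS}
\cos2\alpha=2\sin^2\alpha\sqrt{1-\mu^2\sin^22\alpha}.
\end{equation}
\item[$\mu_1=\mu_2$:] Isosceles RE are elliptic when acute and unstable when obtuse. Right-angled RE with $\theta_1\ne\pi/4$ are elliptic.
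\end{description}
\end{theorem}

\begin{proof}
In Proposition~\ref{prop:modes} we now have $m_+>0>m_-$ and $\Lambda_\pm=\omega^2(1\pm\sigma)$. This proves the first two assertions. To find the sign of $1-\sigma$, write
\[
\sigma=\cos d-\cos q .
\]
If $q<\pi/2$ then $\sigma<1$. If $q=\pi/2$ then $\sigma<1$ unless $d=0$. If $q>\pi/2$ and $d=0$ then $\sigma>1$. There remains the obtuse branch for unequal masses, on which
\begin{equation}\label{eq:sigma}
\sigma=(1+\delta^2\tan^2q)^{-1/2}-\cos q .
\end{equation}
On $(\pi/2,\pi)$ this function increases from $0$ to $2$ with positive derivative. So it equals $1$ at a single angle $q^*$. As $\sin2q<0$ on this branch, \eqref{eq:dC} gives the minimum of $C$.

For $\mu<1$ an obtuse RE has $\theta_2>q/2>\pi/4$. With $\alpha=\theta_1$ this means $\theta_2=\frac\pi2-\frac12\arcsin(\mu\sin2\alpha)$. Since $\sigma^2=2\sin^2\alpha\,(1-\cos2\theta_2)$, the condition $\sigma=1$ becomes \eqref{eq:alphaS}. Conversely, by the same formulas each root of \eqref{eq:alphaS} in $(0,\pi/2)$ defines an RE with $\sigma=1$, and there is only one such RE.
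\end{proof}

\begin{remark}
For equal masses, Lemma~\ref{lem:C} gives $C=k\mu_1\sin\theta_1/\cos^3\theta_1$ on the isosceles family and $C=2k\mu_1/\sin2\theta_1$ on the right-angled family. So a symmetric pair of right-angled RE branches off as $C$ increases through $2k\mu_1$. This is the pitchfork bifurcation described in \cite{BGMM}.
\end{remark}

\subsection{Nonlinear stability of elliptic relative equilibria}\label{SS:KAM}

Multiplying $\mu_1,\mu_2,k$ by a common factor does not change \eqref{eq:red}, and changing $k$ alone rescales time. We may therefore take $\mu_1=k=1$ and $\omega>0$. By \eqref{eq:RE}, each $\theta=(\theta_1,\theta_2)\in(0,\pi/2)^2$ then determines a mass $\mu_2$ and an RE, both depending analytically on $\theta$. The elliptic RE form the open set
\[
\mathcal E=\{\theta\in(0,\pi/2)^2:\ 2\sin\theta_1\sin\theta_2<1\}.
\]
It is connected, because decreasing either angle keeps a point in $\mathcal E$.

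\begin{theorem}\label{thm:KAM}
There is a real analytic function $F\not\equiv0$ on $\mathcal E$ such that every RE with $F(\theta)\ne0$ is Lyapunov stable on its leaf. In particular, acute RE have this property for an open dense set of parameters $(\mu,q)\in(0,1)\times(0,\pi/2)$ of full measure.
\end{theorem}

Stability on the leaf is also the notion used in the KAM analysis of \cite{BGMM}. The second assertion follows from the first, since $(\mu,q)\mapsto\theta$ is a diffeomorphism onto an open subset of $\mathcal E$.

We use two classical results.

\medskip
\noindent\emph{Darboux's theorem with parameters.} Let $\Omega_\theta$ be symplectic forms near $0\in\R^4$, analytic jointly in the point and in $\theta$. Then there is a jointly analytic change of coordinates, tangent to the identity at $0$, that takes $\Omega_\theta$ to the constant form $\Omega_\theta(0)$. This is what Moser's homotopy proof \cite[\S3.2]{MS} gives when one uses the radial primitive of $\Omega_\theta-\Omega_\theta(0)$.

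\medskip
\noindent\emph{Arnold's stability theorem} \cite[Chapter 13]{MHO}, \cite[\S35]{SM}. Let $H=H_2+H_3+H_4+\cdots$ be analytic in canonical coordinates $(X_\pm,Y_\pm)$, with $H_j$ homogeneous of degree $j$ and
\[
H_2=\nu_+I_+-\nu_-I_-,\qquad I_\pm=\tfrac12(X_\pm^2+Y_\pm^2),\qquad \nu_+>\nu_->0 .
\]
Suppose $\nu_+\ne2\nu_-$ and $\nu_+\neq3\nu_-$. The quartic part of the Birkhoff normal form is then
\begin{equation}\label{eq:N}
N(I_+,I_-)=\operatorname{av}\big(H_4+\tfrac12\{H_3,W\}\big),\qquad\text{where}\quad\{H_2,W\}=-H_3 .
\end{equation}
Here $W$ is a cubic form and $\operatorname{av}$ is the average over the two angles conjugate to $I_\pm$. If $D:=N(\nu_-,\nu_+)\ne0$, the origin is Lyapunov stable.

\medskip
The number $D$ is a constant multiple of the Arnold determinant of \cite{BGMM}.

\subsubsection*{Proof of Theorem~\ref{thm:KAM}}

\emph{Step 1: analyticity.} In the coordinates of Proposition~\ref{prop:modes}, both $H$ and the symplectic form of the leaf depend analytically on $\theta$. At the RE the form equals $\sum m_\pm\,d\xi_\pm\wedge d\eta_\pm$. Indeed, \eqref{eq:modes} forces this when $\sigma\ne1$, and it follows by continuity when $\sigma=1$. Apply Darboux's theorem and rescale by $x_\pm=|m_\pm|^{1/2}\xi_\pm$, $y_\pm=\pm|m_\pm|^{1/2}\eta_\pm$. We obtain canonical coordinates in which
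\[
H_2=\tfrac12(y_+^2+\Lambda_+x_+^2)-\tfrac12(y_-^2+\Lambda_-x_-^2),
\]
and all Taylor coefficients of $H$ are analytic on the whole square $(0,\pi/2)^2$.

On $\mathcal E$ put $\nu_\pm=\Lambda_\pm^{1/2}$, so that $\nu_+>\nu_->0$. The substitution
\begin{equation}\label{eq:scale}
x_\pm=\nu_\pm^{-1/2}X_\pm,\qquad y_\pm=\nu_\pm^{1/2}Y_\pm
\end{equation}
brings $H_2$ to the form in Arnold's theorem. The operator $\{H_2,\cdot\}$ is diagonal on cubic monomials in $X_\pm+iY_\pm$ and their conjugates. Its eigenvalues are $i$ or $-i$ times
\begin{equation}\label{eq:divisors}
\nu_\pm,\qquad 3\nu_\pm,\qquad 2\nu_+\pm\nu_-,\qquad \nu_+\pm2\nu_- .
\end{equation}
Of these only $\nu_+-2\nu_-$ can vanish on $\mathcal E$. By \eqref{eq:N}, $(\nu_+-2\nu_-)D$ therefore extends analytically to $\mathcal E$. Put
\[
F=(\nu_+-2\nu_-)^2(\nu_+-3\nu_-)\,D .
\]
This function is analytic on $\mathcal E$ and vanishes at both resonances, so Arnold's theorem applies wherever $F\ne0$. It remains to show that $F\not\equiv0$. Fix any $\mu_2\neq1$ and consider its obtuse branch near $q^*$.

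\medskip
\emph{Step 2: the coefficient $b$ of $x_-^3$ in $H$ is nonzero at $q^*$.} Near this RE, use $C$ and $p=(w_1,w_2,u_1,u_2)$ as coordinates on the reduced space. The branch $(p(q),C(q))$ is a regular curve, since $q$ is a smooth function on the reduced space. By \eqref{eq:dC}, $C'(q^*)=0$, so $v:=p'(q^*)\neq0$. Let $S(q)=H_{pp}(p(q),C(q))$ be the Hessian on the leaf. Differentiating $H_p(p(q),C(q))=0$ gives $S(q^*)v=0$; this standard observation is also used in \cite{A2}.

By \eqref{eq:modes}, $S(q^*)$ has rank three and its kernel is the $x_-$ direction. Moreover, $\det S$ is $1-\sigma$ times a smooth nonvanishing function, so by \eqref{eq:sigma} it has a simple zero at $q^*$. The adjugate of $S(q^*)$ is a multiple of $vv^T$. Jacobi's formula $(\det S)'=\operatorname{tr}(\operatorname{adj}(S)S')$ therefore gives
\[
0\ne S'(q^*)[v,v]=H_{ppp}[v,v,v],
\]
where the equality uses $C'(q^*)=0$ again. At a critical point, the third derivative along a vector in the kernel of the Hessian does not depend on the coordinates. Hence $b(q^*)\ne0$.

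\medskip
\emph{Step 3: $D\to\infty$ as $q$ increases to $q^*$.} In this limit $\varepsilon:=\nu_-$ tends to $0$, and $\nu_+$ has a positive limit. The Taylor coefficients of $H$ in $(x_\pm,y_\pm)$ stay bounded. Below, $O(\cdot)$ refers to the coefficients of a polynomial in $(X_\pm,Y_\pm)$. By \eqref{eq:scale},
\[
H_3=b\,\varepsilon^{-3/2}X_-^3+O(\varepsilon^{-1}),\qquad H_4=O(\varepsilon^{-2}).
\]
For small $\varepsilon$ all the numbers \eqref{eq:divisors} are at least $\varepsilon$. Also $\{H_2,\,X_-^2Y_-+\frac23Y_-^3\}=-\varepsilon X_-^3$. Hence
\[
W=b\,\varepsilon^{-5/2}\big(X_-^2Y_-+\tfrac23Y_-^3\big)+O(\varepsilon^{-2}),
\]
and so
\[
H_4+\tfrac12\{H_3,W\}=\tfrac32\,b^2\varepsilon^{-4}X_-^2\big(X_-^2+2Y_-^2\big)+O(\varepsilon^{-7/2}).
\]
The average of $X_-^2(X_-^2+2Y_-^2)$ is $\frac52I_-^2$. Therefore
\[
D=\tfrac{15}4\,b^2\nu_+^2\,\varepsilon^{-4}+O(\varepsilon^{-7/2}),
\]
which tends to infinity by Step 2. Thus $F\ne0$ on the obtuse branch just below $q^*$.\qed

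\subsection{Open problems}

The method leaves two questions unanswered.
\begin{itemize}
\item[--] The RE of equal masses lie on two curves in $\mathcal E$, so Theorem~\ref{thm:KAM} says nothing about them (compare \cite{AVS}). Can their nonlinear stability also be decided without computing a normal form?
\item[--] Does Lemma~\ref{lem:identity} have a three-dimensional version that shortens the stability analysis of \cite{A1,A2}?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AVS} Andrade J., Vidal C., Sierpe C., Stability of the relative equilibria in the two-body problem on the sphere. Regul. Chaotic Dyn., 2021, vol.~26, no.~4, pp.~402--438.

\bibitem{A1} Arathoon P., Singular reduction of the 2-body problem on the 3-sphere and the 4-dimensional spinning top. Regul. Chaotic Dyn., 2019, vol.~24, no.~4, pp.~370--391.

\bibitem{A2} Arathoon P., Unifying the hyperbolic and spherical 2-body problem with biquaternions. arXiv:2012.12166.

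\bibitem{A3} Arathoon P., Relative equilibria of mechanical systems with rotational symmetry. arXiv:2310.15035.

\bibitem{ABG} Ayala M., Barrera-Anzaldo C., Garc\'ia-Naranjo L.C., Lagrange points of the restricted three-body problem in spaces of constant curvature. arXiv:2607.19148.

\bibitem{BGMM} Borisov A.V., Garc\'ia-Naranjo L.C., Mamaev I.S., Montaldi J., Reduction and relative equilibria for the two-body problem on spaces of constant curvature. Celest. Mech. Dyn. Astron., 2018, vol.~130, art.~43. arXiv:1708.04610.

\bibitem{BMK} Borisov A.V., Mamaev I.S., Kilin A.A., Two-body problem on a sphere: reduction, stochasticity, periodic orbits. Regul. Chaotic Dyn., 2004, vol.~9, no.~3, pp.~265--279.

\bibitem{DPR} Diacu F., P\'erez-Chavela E., Reyes J.G., An intrinsic approach in the curved $n$-body problem: the negative curvature case. J. Differential Equations, 2012, vol.~252, pp.~4529--4562.

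\bibitem{DI} Dullin H.R., Ivanov A.V., (Vanishing) twist in the saddle-centre and period-doubling bifurcation. Physica D, 2005, vol.~211, pp.~47--56.

\bibitem{GMPR} Garc\'ia-Naranjo L.C., Marrero J.C., P\'erez-Chavela E., Rodr\'iguez-Olmos M., Classification and stability of relative equilibria for the two-body problem in the hyperbolic space of dimension 2. J. Differential Equations, 2016, vol.~260, pp.~6375--6404.

\bibitem{GNM} Garc\'ia-Naranjo L.C., Montaldi J., Attracting and repelling 2-body problems on a family of surfaces of constant curvature. arXiv:1906.01070.

\bibitem{Marsden} Marsden J.E., Lectures on Mechanics. Cambridge University Press, 1992.

\bibitem{MS} McDuff D., Salamon D., Introduction to Symplectic Topology. Second edition. Oxford University Press, 1998.

\bibitem{MHO} Meyer K.R., Hall G.R., Offin D., Introduction to Hamiltonian Dynamical Systems and the $N$-Body Problem. Second edition. Springer, New York, 2009.

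\bibitem{SM} Siegel C.L., Moser J.K., Lectures on Celestial Mechanics. Springer, Berlin, 1971.

\end{thebibliography}
\end{document}
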